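\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\gr}{gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Dimension of Nested Hilbert Schemes of Points on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth surface over $\CC$. We determine the largest dimension of a nested Hilbert scheme $S^{[n_1,\dots,n_k]}$ with $n_k=n$, asymptotically as $n\to\infty$ and uniformly for $2\le k\le n$. The answer is an explicit algebraic function of $k$ and $n$. When $k$ is proportional to $\sqrt n$, we also find the limiting distribution of the lengths $n_i$ that attain it. For every individual tuple, we compute the dimension up to a bounded factor. The main step is an asymptotically sharp bound on the dimension of the space of nestings between two fixed subschemes.
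\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a smooth irreducible quasi-projective surface over $\CC$, and let $\bn=(n_1<\dots<n_k)$ be a tuple of positive integers. The points of the \emph{nested Hilbert scheme} $S^{[\bn]}$ are the chains $\xi_1\subset\dots\subset\xi_k$ of finite subschemes of $S$ with lengths $n_1,\dots,n_k$. The chains that can be smoothed form a component of dimension $2n_k$, but Ryan and Taylor \cite{RT} exhibited larger components. In this paper, we find out how large they get.

Write $D(k,n)$ for the maximum of $\dim S^{[\bn]}$ over all tuples with $k$ entries and $n_k=n$. Put
\begin{equation}\label{eq:Phi}
 \rho=\sqrt{2n},\qquad a=\rho+k-\sqrt{k^2+2k\rho},\qquad \Phi(k,n)=\frac{ka(a+2\rho)}{6}.
\end{equation}
Implied constants are absolute unless a limit of $k/\rho$ has been fixed.

\begin{thm}\label{thm:A}
With this notation, the following hold.
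\begin{enumerate}
\item (Theorem \ref{thm:max}) $D(k,n)=\Phi(k,n)+O(n^{4/3})$ for $1\le k\le n$.
\item (Corollary \ref{cor:uniform}) As $n\to\infty$, we have $D(k,n)/\Phi(k,n)\to1$ uniformly for $2\le k\le n$.
\item (Proposition \ref{prop:limit}) Consider a sequence of tuples with $n\to\infty$, $k/\rho\to\kappa\in(0,\infty)$ and $\dim S^{[\bn]}\sim D(k,n)$. Let $\alpha=1+\kappa-\sqrt{\kappa^2+2\kappa}$. Then the numbers $\sqrt{n_i/n}$ have a limiting distribution, with density $(\sigma-\alpha)/(\alpha\kappa)$ on $\alpha\le\sigma\le1$.
\end{enumerate}
\end{thm}

The function $\Phi$ is asymptotic to $kn$ when $k/\sqrt n\to0$ and to $\frac{\sqrt2}{3}n^{3/2}$ when $k/\sqrt n\to\infty$. In these two limits, the upper bound follows from classical estimates. The difficulty lies in the transition between them, where $k$ is comparable to $\sqrt n$ and neither estimate is sharp.

We deduce Theorem \ref{thm:A} from a statement which also records where the $n_i$ lie. For $j\geq 1$, let $W_j$ be the set of integers in $((j-1)^3,j^3]$, and let $k_j$ be the number of entries of $\bn$ in $W_j$. Define
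\begin{equation}\label{eq:Lambda}
 t_j=\sqrt{2j^3}-\sqrt{2(j-1)^3},\qquad \Lambda(\bn)=\sum_{j\ge1}j^3\,\frac{k_jt_j}{k_j+t_j}.
\end{equation}

\begin{thm}\label{thm:B}
Let $\bn$ be any tuple, and put $n=n_k$ and $n_0=0$.
\begin{enumerate}
\item (Theorem \ref{thm:profile}) We have $\dim S^{[\bn]}\le\Lambda(\bn)+O(n^{4/3})$. Equality holds, up to $O(n^{4/3})$, for some tuple with the same last entry and the same numbers $k_j$.
\item (Theorem \ref{thm:order}) Let $H(\bn)=\sum_i\min\{n_i,(n_i-n_{i-1})\sqrt{n_i}\}$. Then
\[ \tfrac1{30}H(\bn)\le\dim S^{[\bn]}\le 2H(\bn). \]
\end{enumerate}
\end{thm}

The sharp upper bounds come from one inequality, which holds for all values of its parameters.

\begin{thm}[Theorem \ref{thm:window}]\label{thm:C}
Let $\xi\subset\xi'\subset S$ be finite subschemes of lengths $n-L$ and $n$, and let $k,L\geq1$. The variety of chains $\xi\subseteq\xi_1\subseteq\dots\subseteq\xi_k\subseteq\xi'$ has dimension at most
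\[ \Bigl(1+5\sqrt{L/n}\Bigr)\left(\frac1{kn}+\frac1{L\sqrt{n/2}}\right)^{-1}. \]
\end{thm}

The term $kn$ is the bound obtained by forgetting that the $\xi_i$ are nested. The term $L\sqrt{n/2}$ is the bound obtained by forgetting one of the two local coordinates. Thus the reciprocals of these two bounds add. To prove this, we degenerate the module $I_\xi/I_{\xi'}$ to a direct sum of two modules, chosen at random, and apply one bound to each summand. The parameters that glue the summands together are cancelled by a negative term in the degree of a Hall polynomial.

We now recall earlier work. The schemes $S^{[n]}$ and $S^{[n,n+1]}$ are smooth and irreducible \cite{Fo,Ch}, and the punctual Hilbert scheme has dimension $n-1$ \cite{Br,Ia77}. The scheme $S^{[\bn]}$ is irreducible, hence of dimension $2n_k$, when $k=2$ \cite{GRS}, when $n_k\le16$ \cite{GG}, and for several infinite families with small gaps \cite{RT,GRS}. Bulois and Evain \cite{BE} explain the link with commuting matrices, which we use twice below.

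In the other direction, Ryan and Taylor \cite{RT} built large families from flags of homogeneous forms. Ramkumar and Sammartano \cite[Proposition 3.7]{RS} adapted the Grassmannians of Iarrobino \cite{Ia72} to obtain reducible examples with $k=5$. Giovenzana, Giovenzana, Graffeo and Lella \cite{GGGL} reached $k=4$ with ideals lying between $\mm^{s+2}$ and $\mm^s$. These constructions give lower bounds on the dimension, and our families extend them to ideals spread over any number of degrees. For the ordinary Hilbert scheme of a smooth $d$-fold, the corresponding growth problem goes back to Brian\c con and Iarrobino \cite{BI}, who found the order of magnitude $n^{2-2/d}$.

Our results do not characterize the tuples for which $S^{[\bn]}$ is irreducible, a question raised in \cite{RT}. Nor do they give the leading constant for each individual tuple; see Remark \ref{rem:open}.

Section \ref{sec:background} fixes notation and collects standard facts. Section \ref{sec:upper} proves Theorem \ref{thm:C}, and Section \ref{sec:lower} constructs families which show that it is sharp. We combine the two in Section \ref{sec:asymptotics}. Section \ref{sec:further} treats the limiting distribution and the estimate for individual tuples.

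\section{Background}\label{sec:background}

Throughout, $R=\CC[x,y]$ and $\mm=(x,y)$. We only study dimensions, so all parameter spaces carry their reduced structure. They need not be irreducible.

\subsection{Nestings and flags of submodules}
For an $R$-module $M$ of finite length, let
\[ \Fl_k(M)=\{M\supseteq U_1\supseteq\dots\supseteq U_k : U_i\text{ is an $R$-submodule}\}. \]
All lengths are allowed, including repeated ones, so this is a closed subset of a finite union of flag varieties. Every finite subscheme of $S$ embeds in the affine plane. Hence the variety in Theorem \ref{thm:C} is $\Fl_k(J^+/J^-)$ for some ideals $J^-\subset J^+\subseteq R$ of colengths $n$ and $n-L$. Conversely, local coordinates at a point of $S$ turn $\mm$-primary ideals into subschemes of $S$.

By properness, $\dim\Fl_k(M)$ is upper semicontinuous in flat families of modules. In particular, it does not decrease when $M$ is replaced by the associated graded module of a filtration by submodules.

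Any chain of ideals of finite colength can be refined by a composition series and extended at either end. So the forgetful maps between nested Hilbert schemes are surjective, and inserting an entry in $\bn$ does not decrease $\dim S^{[\bn]}$. We may also add fixed reduced points to the largest member of a chain. This gives the following observation.

\begin{lemma}\label{lem:pad}
Let $k\le n$. A variety of chains of at most $k$ ideals, all $\mm$-primary and of colength at most $n$, has dimension at most $D(k,n)$.
\end{lemma}

Let $P_m$ be the punctual Hilbert scheme of $\mm$-primary ideals of colength $m$, with $P_0=\{R\}$. The \emph{Hilbert function} of $J\in P_m$ is
\[ h(e)=\dim(\mm^e+J)/(\mm^{e+1}+J)\quad(e\geq0),\qquad h(-1)=0. \]

\subsection{Modules over one variable}
For a finite-dimensional $\CC[x]$-module $N$ on which $x$ is nilpotent, put
\[ z(N)=\dim\End_{\CC[x]}(N). \]
If the Jordan blocks of $x$ have sizes $\ell_1,\ell_2,\dots$, then $z(N)=\sum_{j,j'}\min(\ell_j,\ell_{j'})$. We use the same notation for $R$-modules supported at the origin, ignoring the action of $y$.

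\begin{prop}\label{prop:hall}
Fix nilpotent $\CC[x]$-modules $N,N_0,\dots,N_r$ of finite dimension. The variety of chains of $\CC[x]$-submodules $N=U_0\supseteq\dots\supseteq U_{r+1}=0$ with $U_i/U_{i+1}\cong N_i$ is empty or has dimension at most
\[ \frac12\Bigl(z(N)-\sum_{i=0}^r z(N_i)\Bigr). \]
\end{prop}

This is \cite[Proposition 1.2]{Lu} for the general linear group. It is the geometric form of the degree bound for Hall polynomials \cite[II.4]{Ma}.

\section{Upper Bounds}\label{sec:upper}

In this section, we prove Theorem \ref{thm:C}. We first estimate the space of maps from a fixed module to a varying algebra $R/J$. This gives a bound for flags in an extension of two modules. We then find a degeneration to which that bound applies.

\subsection{Maps to a varying algebra}
Let $Q$ be an $R$-module of finite length supported at the origin, and set
\[ Y_m(Q)=\{(J,\varphi): J\in P_m,\ \varphi\in\Hom_R(Q,R/J)\}. \]
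This is a closed subset of a vector bundle over $P_m$.

\begin{lemma}\label{lem:key}
For $m\ge1$, we have $\dim Y_m(Q)\le m-\frac12+\frac12z(Q)$.
\end{lemma}

For $Q=0$, this is the classical bound $\dim P_m\le m-1$.

\begin{proof}
A point $(J,\varphi)$ defines a filtration $F^e=\varphi^{-1}(\mm^e\cdot R/J)$ of $Q$ with $F^m=\ker\varphi$. Stratify $Y_m(Q)$ by the Hilbert function $h$ of $J$, the numbers $q_e=\dim F^e/F^{e+1}$, and the Jordan type of $x$ on $\ker\varphi$. Since $x$ kills $F^e/F^{e+1}$, Proposition \ref{prop:hall} shows that the filtrations arising from one stratum form a set of dimension at most
\begin{equation}\label{eq:filtrations}
 \frac12z(Q)-\frac12\sum_e q_e^2.
\end{equation}
Fix one such filtration $F$, and let $Y_F$ be the fiber of the stratum over it.

We describe $Y_F$ by matrices. Let $A=Q/F^m$, with its induced filtration. Choose a filtered vector space $V$ with $\dim\gr^eV=h(e)$ which contains $A$ and induces the given filtration on it. Give $B=V/A$ the quotient filtration. For $j\ge0$, let
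\[ \fg_j=\{\beta\in\End_\CC(V):\beta(A)=0,\ \beta(V^e)\subseteq V^{e+j}\text{ for all }e\}. \]
Then $\fg_j/\fg_{j+1}$ is the space of linear maps $\gr B\to\gr V$ of degree $j$, so
\begin{equation}\label{eq:gj}
 \dim\fg_j/\fg_{j+1}=\sum_e(h(e)-q_e)h(e+j).
\end{equation}

Consider the pairs $(X,Y)$ of endomorphisms of $V$ which map each $V^e$ to $V^{e+1}$ and restrict to $(x,y)$ on $A$. They form an affine space modeled on $\fg_1^{\oplus2}$, and $[X,Y]$ always lies in $\fg_2$. Let $Z$ be the set of triples $(X,Y,v)$ for which $[X,Y]=0$ and the class of $v\in V$ in $\gr^0V$ generates $\gr V$. The last condition is open.

We claim that at every point of $Z$ the differential of the commutator,
\[ \fg_1^{\oplus2}\to\fg_2,\qquad(\beta,\gamma)\mapsto[\beta,Y]+[X,\gamma], \]
is surjective. It suffices to check that $(\fg_{j-1}/\fg_j)^{\oplus2}\to\fg_j/\fg_{j+1}$ is surjective for each $j\ge2$. Under the trace pairing, a functional which kills the image is a map $\psi:\gr V\to\gr B$ of degree $-j$ commuting with $\gr X$ and $\gr Y$. It kills the generator of $\gr V$, because $\gr B$ vanishes in negative degrees. Hence $\psi=0$, which proves the claim. It follows that
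\[ \dim Z=m+2\dim\fg_1-\dim\fg_2. \]

A point of $Z$ makes $V$ a cyclic $R$-module with $V^e=\mm^ev$. The annihilator of $v$ and the map $Q\to A\subseteq V$ then define a point of $Y_F$. Every point $(J,\varphi)$ of $Y_F$ arises in this way: choose a filtered isomorphism $R/J\cong V$ which identifies the two copies of $A$. The group of invertible elements of $1+\fg_0$ acts on the fibers of $Z\to Y_F$, and it acts freely because $v$ is cyclic. Put $p_e=h(e)-h(e+1)$ for $e\ge0$. By \eqref{eq:gj},
\[ \dim Y_F\le\dim Z-\dim\fg_0=m-\sum_e(h(e)-q_e)p_e. \]
Since $h(0)=1$, we have $\sum_e h(e)p_e=\frac12+\frac12\sum_e p_e^2$. Therefore
\[ \dim Y_F\le m-\frac12-\frac12\sum_e(p_e-q_e)^2+\frac12\sum_eq_e^2. \]
Adding \eqref{eq:filtrations} gives the result.
\end{proof}

\subsection{Flags in an extension}
The term $\frac12z(Q)$ in Lemma \ref{lem:key} appears with the opposite sign in Proposition \ref{prop:hall}. The next proof plays the two against each other.

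\begin{prop}\label{prop:split}
Let $0\to M'\to M\xrightarrow{\pi}M''\to0$ be an exact sequence of $R$-modules of finite length supported at the origin. Suppose that $M'=K^+/K^-$ for ideals $K^-\subseteq K^+$ with $K^-\in P_{n'}$. Then
\[ \dim\Fl_k(M)\le kn'+\tfrac12z(M''). \]
\end{prop}

\begin{proof}
For a flag $U_1\supseteq\dots\supseteq U_k$, put $U_{k+1}=0$, $U_i''=\pi(U_i)$ and $Q_i=U_i''/U_{i+1}''$. Restrict to a stratum on which the Jordan types of $x$ on $M''/U_1''$ and on $Q_1,\dots,Q_k$ are constant. By Proposition \ref{prop:hall}, the flags $U''_\bullet$ which occur form a set of dimension at most
\begin{equation}\label{eq:base}
 \frac12z(M'')-\frac12\sum_{i=1}^kz(Q_i).
\end{equation}

Fix $U''_\bullet$, and choose $U_k,U_{k-1},\dots,U_1$ in this order. Suppose that $U_{i+1}$ has been chosen. The intersection $U_i'=U_i\cap M'$ has the form $J/K^-$, where $J\in P_m$ for some $m\le n'$, and it contains $U_{i+1}\cap M'$. Once $J$ is given, the choices of $U_i$ are the $R$-linear splittings of
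\[ 0\to M'/U_i'\to\pi^{-1}(U_i'')/(U_i'+U_{i+1})\to Q_i\to0. \]
If a splitting exists, they form an affine space modeled on
\[ \Hom_R(Q_i,K^+/J)\subseteq\Hom_R(Q_i,R/J). \]
Stratify $P_m$ by the dimension of the space on the right. We see that the choices of $U_i$ form a set of dimension at most
\[ \max_{m\le n'}\dim Y_m(Q_i)\le n'+\tfrac12z(Q_i), \]
by Lemma \ref{lem:key} and the fact that $Y_0(Q_i)$ is a point. Now sum over $i$ and add \eqref{eq:base}.
\end{proof}

\subsection{Nestings between two fixed subschemes}
For $k,L,n\geq 1$, write
\[ \lambda(k,L,n)=\left(\frac1{kn}+\frac1{L\sqrt{n/2}}\right)^{-1}=\frac{knL}{L+k\sqrt{2n}}. \]
This function is increasing in each variable.

\begin{thm}\label{thm:window}
Let $J^-\subset J^+\subseteq R$ be ideals of colengths $n$ and $n-L$, and let $k,L\ge1$. Then
\[ \dim\Fl_k(J^+/J^-)\le\bigl(1+5\sqrt{L/n}\bigr)\,\lambda(k,L,n). \]
\end{thm}

\begin{proof}
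Put $M=J^+/J^-$, $\lambda=\lambda(k,L,n)$, and
\[ \rho=\sqrt{2n},\qquad\varepsilon=\sqrt{L/n},\qquad\theta=\frac{L}{L+k\rho}. \]
Then $\varepsilon\le1\le\varepsilon\rho$, and
\begin{equation}\label{eq:theta}
 k\theta n=\tfrac12(1-\theta)\rho L=\lambda.
\end{equation}

\emph{Reduction to a skew diagram.}
Let $r$ be the least integer with $\binom{r+2}{2}>n$. Then $r\le\rho$, and $J^-$ contains a nonzero polynomial of some degree $r'\le r$. After a linear change of coordinates, this polynomial involves $y^{r'}$. Pass to the initial ideals of $J^+$ and $J^-$ for the degree lexicographic order with $y>x$. This is a flat degeneration of the pair. By semicontinuity, we may therefore assume that $J^\pm$ are monomial ideals and that $y^r\in J^-$.

The monomials $x^sy^j$ in $J^+\setminus J^-$ are the boxes of a skew diagram, with columns indexed by $s$ and rows indexed by $j=0,\dots,r-1$. Multiplication by $x$ moves a box to the right, and multiplication by $y$ moves it up. Let $\ell_j$ be the length of row $j$, so that $\sum\ell_j=L$. Define the \emph{height} of a nonempty vertical run of boxes to be one more than the index of its top row. There are at most $L$ nonempty columns, and the sum of their heights is at most $n$.

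\emph{A random splitting.}
For each $j=1,\dots,r-1$, cut the diagram between rows $j-1$ and $j$ with probability $\min\{1,1/(\varepsilon j)\}$, independently. The cuts divide the rows into blocks. Then, independently, keep each block with probability $\theta$ and discard it otherwise. The boxes above any cut span a submodule. Thus $M$ degenerates to the direct sum of the modules of its blocks. Write this sum as $M'\oplus M''$, where $M'$ comes from the kept blocks and $M''$ from the discarded ones.

We realize $M'$ as a quotient of two monomial ideals. The cuts break the columns into segments. Number the kept rows consecutively from zero, in their original order. Give each kept segment a column of its own, placing higher blocks to the left of lower ones and preserving the order of the segments within a block. Both the tops and the bottoms of the new columns weakly decrease from left to right, so we obtain a skew diagram. Each kept row remains an interval, and distinct blocks share no row or column. Hence the module of this diagram is $M'$. Its outer ideal has colength
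\begin{equation}\label{eq:nprime}
 n'=\sum_{\text{kept segments }\sigma}\#\{\text{kept rows at or below the top of }\sigma\}.
\end{equation}
By Proposition \ref{prop:split}, every outcome of the random choices satisfies
\begin{equation}\label{eq:outcome}
 \dim\Fl_k(M)\le kn'+\tfrac12z(M'').
\end{equation}
It remains to estimate the expectation of the right side.

\emph{The kept blocks.}
First consider the top segment of an original column of height $\tau$. Let $u$ be the number of rows in its block at or below its top. Given the cuts, its expected contribution to \eqref{eq:nprime} is at most $\theta^2\tau+\theta u$. Every possible cut below its top is made with probability at least $\min\{1,1/(\varepsilon\tau)\}$. Comparison with a geometric random variable gives $\EE u\le1+\varepsilon\tau$. So the top segments together contribute at most $\theta^2n+\theta(L+\varepsilon n)$.

Any other segment has height $j$, where a cut was made just below row $j$. That cut creates at most $\ell_j$ such segments. Given the cuts, each of them has expected contribution at most $\theta j$. The cut has probability at most $1/(\varepsilon j)$, so all these segments contribute at most $\theta L/\varepsilon$. Since $L\le L/\varepsilon=\varepsilon n$, we obtain
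\[ \EE n'\le\theta^2n+3\varepsilon\theta n. \]

\emph{The discarded blocks.}
The Jordan blocks of $x$ on $M''$ are the discarded rows. Hence $z(M'')$ is at most the sum of $\ell_j$ over all ordered pairs $(j,j')$ of discarded rows. Given the cuts, two rows are both discarded with probability $(1-\theta)^2$ if they lie in different blocks, and with probability $1-\theta$ otherwise. Every possible cut has probability at least $1/(\varepsilon\rho)$. So the block containing a given row has at most $2\varepsilon\rho$ rows on average, and
\[ \EE z(M'')\le(1-\theta)^2\rho L+2\varepsilon(1-\theta)\rho L. \]

By \eqref{eq:theta}, the expectation of the right side of \eqref{eq:outcome} is at most
\[ (\theta+3\varepsilon)\lambda+(1-\theta+2\varepsilon)\lambda=(1+5\varepsilon)\lambda.\qedhere \]
\end{proof}

\section{Large Families of Nestings}\label{sec:lower}

In this section, we show that Theorem \ref{thm:window} is asymptotically sharp for powers of $\mm$. We begin with a count of equations. For $k=1$, it gives Iarrobino's formula for the dimension of a Hilbert function stratum \cite{Ia77}. For ideals between $\mm^{s+2}$ and $\mm^s$, compare the quadratic bounds in \cite{GGGL}.

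\begin{lemma}\label{lem:expected}
Let $I_1\supseteq\dots\supseteq I_k$ be $\mm$-primary monomial ideals with Hilbert functions $h_1,\dots,h_k$, and put $h_0=0$. The variety of chains of $\mm$-primary ideals with these Hilbert functions has dimension at least
\[ E(h_\bullet)=\sum_{i=1}^k\sum_{e\ge0}\bigl(h_i(e)-h_{i-1}(e)\bigr)\bigl(1+h_i(e-1)-h_i(e)\bigr). \]
\end{lemma}

\begin{proof}
Let $V=R/I_k$, $V^e=\mm^eV$ and $V_i=I_i/I_k$. Let $\fp_j$ be the space of linear endomorphisms of $V$ which preserve every $V_i$ and map every $V^e$ to $V^{e+j}$. The monomial basis is adapted to both filtrations, so
\[ \dim\fp_j/\fp_{j+1}=\sum_{i,e}\bigl(h_i(e)-h_{i-1}(e)\bigr)h_i(e-j)\qquad(j=0,1). \]
Consider the triples $(X,Y,v)\in\fp_1\times\fp_1\times V$ such that $[X,Y]=0$ and the class of $v$ in $\gr^0V$ generates $\gr V$. One such triple is $(x,y,1)$. The commutator takes values in $\fp_2$, so these triples form a variety of dimension at least $\dim V+2\dim\fp_1-\dim\fp_2$.

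Each triple gives the chain of ideals $\{f\in R:f(X,Y)v\in V_i\}$, whose Hilbert functions are the $h_i$. Two triples giving the same chain differ by an invertible element of $\fp_0$. So the chains form a set of dimension at least
\[ \dim V+\dim\fp_1/\fp_2-\dim\fp_0/\fp_1=E(h_\bullet).\qedhere \]
\end{proof}

We apply this to Hilbert functions which stay constant for a while and then fall linearly.

\begin{prop}\label{prop:family}
Let $k,s,t\ge1$ be integers, and put $u=\lfloor st/(k+t)\rfloor$. Then
\[ \dim\Fl_k(\mm^s/\mm^{s+t})\ge\tfrac12ksu. \]
\end{prop}

\begin{proof}
Let $c=s-u\geq1$. Write $w_+=\max(w,0)$ and $g(w)=\min(s,w_+)$. For $1\le i\le k$, define
\[ h_i(e)=e+1\quad(0\le e<s),\qquad h_i(s+f)=g(iu-cf)\quad(f\ge0). \]
The second formula also holds for $f=-1$. The monomials $x^{e-j}y^j$ with $j<h_i(e)$ are closed under division. They are therefore the standard monomials of a chain of ideals with Hilbert functions $h_i$. Since $ku\le ct$, we have $h_i(s+t)=0$. So every $\mm$-primary ideal with Hilbert function $h_i$ lies between $\mm^{s+t}$ and $\mm^s$. By Lemma \ref{lem:expected}, it suffices to bound $E(h_\bullet)$.

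The terms with $e<s$ vanish. Dropping the summand $1$ from the second factor of the other terms gives
\[ E(h_\bullet)\ge\sum_{i=1}^k\sum_{f\ge0}T(iu-cf),\qquad T(w)=\bigl(g(w)-g(w-u)\bigr)\bigl(g(w+c)-g(w)\bigr). \]
The function $T$ equals $cw$ on $[0,u]$, equals $u(s-w)$ on $[u,s]$, and vanishes elsewhere. That is,
\[ T(w)=cw_+-s(w-u)_++u(w-s)_+. \]
Put $G(w)=\sum_{f\ge0}(w-cf)_+$. For $w\ge0$ we have $G(w-c)=G(w)-w$, and hence
\[ \sum_{f\ge0}T(iu-cf)=cG(iu)-cG((i-1)u)-(i-1)u^2. \]
If $b$ is the remainder of $w\geq0$ modulo $c$, then $2cG(w)=w(w+c)+b(c-b)\ge w(w+c)$. Summing over $i$, we conclude that
\[ E(h_\bullet)\ge cG(ku)-\binom k2u^2\ge\frac{ku(ku+c)-k(k-1)u^2}{2}=\frac{ksu}{2}.\qedhere \]
\end{proof}

\begin{cor}\label{cor:family}
For all integers $k,s,t\ge1$,
\[ \dim\Fl_k(\mm^s/\mm^{s+t})\ge\frac{s^2}{2}\cdot\frac{kt}{k+t}-ts^{3/2}. \]
\end{cor}

\begin{proof}
Rounding $u$ down in Proposition \ref{prop:family} costs at most $ks/2$. This is at most $ts^{3/2}/2$ when $k\le t\sqrt s$. For larger $k$, use only $k_0=\lfloor t\sqrt s\rfloor$ members of the flag. Since $k_0/(k_0+t)\ge1-s^{-1/2}$, this costs at most a further $ts^{3/2}/2$.
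\end{proof}

When $t=o(s)$, the pair $\mm^{s+t}\subset\mm^s$ has $n\sim s^2/2$ and $L\sim st$. The main term of Corollary \ref{cor:family} is then asymptotic to $\lambda(k,L,n)$.

\section{Asymptotic Dimension of $S^{[n_1,\dots,n_k]}$}\label{sec:asymptotics}

We now apply the two bounds in each of the sets $W_j$. Put $r_j=\sqrt{2j^3}$, so that $t_j=r_j-r_{j-1}$ has order $j^{1/2}$. For real $w\ge0$, let
\[ \Lambda_j(w)=\frac{r_j^2}{2}\cdot\frac{wt_j}{w+t_j}. \]
Then $\Lambda(\bn)=\sum_j\Lambda_j(k_j)$, and $\Lambda_j(w)=O(j^{7/2})$ for all $w$.

\subsection{Tuples with a given distribution}

\begin{lemma}\label{lem:glue}
Let $k_1,\dots,k_b$ be nonnegative integers. There is a variety of chains of $\mm$-primary ideals, with fixed colengths in $W_1\cup\dots\cup W_b$ and at most $k_j$ of them in $W_j$, whose dimension is at least $\sum_{j\le b}\Lambda_j(k_j)-O(b^4)$.
\end{lemma}

\begin{proof}
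We may ignore those $j$ with $k_j=0$, as well as a bounded number of small $j$. For any other $j$, let $\mm^s$ and $\mm^{s+t}$ be the first and last powers of $\mm$ with colength in $W_j$. Then $s^2/2=j^3+O(j^2)$ and $t=t_j+O(1)$. The function $wt/(w+t)$ is at most $t$, and its derivative in $t$ lies in $[0,1]$. So Corollary \ref{cor:family} gives
\[ \dim\Fl_{k_j}(\mm^s/\mm^{s+t})\ge\Lambda_j(k_j)-O(j^3). \]
Choose a component of largest dimension for each $j$. Chains belonging to different $j$ are automatically nested. Take the product of these components and delete repeated ideals.
\end{proof}

\begin{thm}\label{thm:profile}
Every tuple $\bn$ with last entry $n$ satisfies $\dim S^{[\bn]}\le\Lambda(\bn)+O(n^{4/3})$. There is a tuple $\bn'$, with the same last entry and the same numbers $k_j$, such that $\dim S^{[\bn']}=\Lambda(\bn)+O(n^{4/3})$.
\end{thm}

\begin{proof}
Let $b=\lceil n^{1/3}\rceil$, so that $n\in W_b$. In each $W_j$ which contains entries of $\bn$, select the smallest and the largest entry. Project $S^{[\bn]}$ to the product of the Hilbert schemes of the selected lengths. The target has dimension at most $\sum_{j\le b}4j^3=O(n^{4/3})$.

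A fiber embeds in a product of varieties $\Fl_{k_j}(J^+/J^-)$, one for each $j$ with $k_j\ge2$. Here the colength $N$ of $J^-$ lies in $W_j$, and the length $L$ of $J^+/J^-$ satisfies
\[ L\le\tfrac12(r_j^2-r_{j-1}^2)\le r_jt_j,\qquad L/N=O(1/j). \]
By monotonicity, $\lambda(k_j,L,N)\le\lambda(k_j,r_jt_j,j^3)=\Lambda_j(k_j)$. Theorem \ref{thm:window} therefore bounds the dimension of this factor by
\[ \bigl(1+O(j^{-1/2})\bigr)\Lambda_j(k_j)=\Lambda_j(k_j)+O(j^3). \]
Summing over $j$ proves the first assertion.

For the second, apply Lemma \ref{lem:glue} to $k_1,\dots,k_{b-1}$. Insert further lengths until there are exactly $k_j$ in $W_j$ for each $j<b$, and append the entries of $\bn$ in $W_b$. This does not decrease the dimension, and the omitted term $\Lambda_b(k_b)$ is $O(n^{7/6})$.
\end{proof}

\subsection{The largest dimension}
The number $a$ in \eqref{eq:Phi} is the unique solution of $(\rho-a)^2=2ak$ in $(0,\rho)$. Direct computation gives
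\begin{equation}\label{eq:integrals}
 k=\int_a^\rho\Bigl(\frac ra-1\Bigr)dr,\qquad
 \Phi(k,n)=\frac{a^2k}{2}+\frac{(\rho-a)^3}{6}=\int_a^\rho\frac{r(r-a)}{2}\,dr.
\end{equation}
We will approximate such integrals using the subdivision points $r_j$. The mesh is $O(n^{1/6})$. For a monotone integrand of size $O(n)$, the error is therefore $O(n^{7/6})$, including the incomplete last interval.

\begin{thm}\label{thm:max}
For $1\le k\le n$, we have $D(k,n)=\Phi(k,n)+O(n^{4/3})$.
\end{thm}

\begin{proof}
Put $k_j^*=t_j(r_j/a-1)_+$. For all $w\geq0$,
\[ \Lambda_j(w)\le\frac{a^2}{2}w+\frac12(r_j-a)_+^2t_j-\frac{a^2}{2}\cdot\frac{(w-k_j^*)^2}{w+t_j}. \]
Indeed, this is an identity if $r_j\ge a$, and if $r_j<a$ the right side equals $\frac{a^2}{2}\cdot\frac{wt_j}{w+t_j}$. Let $\bn$ be a tuple with $k$ entries and last entry $n$. Take $w=k_j$ and sum over $j\le\lceil n^{1/3}\rceil$. By \eqref{eq:integrals} and Theorem \ref{thm:profile},
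\begin{equation}\label{eq:slack}
 \dim S^{[\bn]}\le\Phi(k,n)-\frac{a^2}{2}\sum_{j\le\lceil n^{1/3}\rceil}\frac{(k_j-k_j^*)^2}{k_j+t_j}+O(n^{4/3}).
\end{equation}
This proves the upper bound.

For the lower bound, choose $k_j=\lfloor t_j(r_{j-1}/a-1)_+\rfloor$ for all $j$ with $j^3\le n$. Then $\sum k_j\le k$ by \eqref{eq:integrals}. Since $\Lambda_j$ has slope at most $j^3$,
\[ \Lambda_j(k_j)\ge\tfrac12r_{j-1}(r_{j-1}-a)_+t_j-j^3. \]
Hence $\sum\Lambda_j(k_j)\ge\Phi(k,n)-O(n^{4/3})$, and we conclude by Lemmas \ref{lem:glue} and \ref{lem:pad}.
\end{proof}

For small $k$ the error term exceeds the main term, but then a direct argument is available.

\begin{cor}\label{cor:uniform}
As $n\to\infty$, we have $D(k,n)/\Phi(k,n)\to1$ uniformly for $2\le k\le n$.
\end{cor}

\begin{proof}
Suppose first that $k\le n^{2/5}$. Then $a\sim\rho$ and $\Phi(k,n)\sim kn$, uniformly in $k$. Stratify $S^{[\bn]}$ by the lengths of the $\xi_i$ at the points of the support. By the case $Q=0$ of Lemma \ref{lem:key}, a point at which $\xi_k$ has length $m$ contributes at most $2+k(m-1)\le km$ parameters. Thus $D(k,n)\le kn$.

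Next, let $t=\lceil\sqrt{k\rho}\,\rceil$, and take the largest $s$ for which $\mm^{s+t}$ has colength at most $n$. Then $s\sim\rho$ and $k/t\to0$. So $u\sim\rho$ in Proposition \ref{prop:family}, and Lemma \ref{lem:pad} gives $D(k,n)\ge(1-o(1))kn$.

Now suppose that $k>n^{2/5}$. The number $a$ decreases with $k$, so the last integral in \eqref{eq:integrals} shows that $\Phi$ increases with $k$. Hence $\Phi(k,n)\ge(1-o(1))n^{7/5}$, and Theorem \ref{thm:max} applies.
\end{proof}

\section{Further results}\label{sec:further}

The negative term in \eqref{eq:slack} tells us which tuples come close to the maximum.

\begin{prop}\label{prop:limit}
Consider a sequence of tuples with $n\to\infty$, $k/\rho\to\kappa\in(0,\infty)$ and $\dim S^{[\bn]}\sim D(k,n)$. Let $\alpha=1+\kappa-\sqrt{\kappa^2+2\kappa}$. The uniform probability measures on the sets $\{\sqrt{n_i/n}\}$ converge weakly to the measure with density $(\sigma-\alpha)/(\alpha\kappa)$ on $[\alpha,1]$.
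\end{prop}

\begin{proof}
We have $a/\rho\to\alpha>0$. All sums below are over $j\le\lceil n^{1/3}\rceil$. By \eqref{eq:slack} and Theorem \ref{thm:max},
\[ \sum_j\frac{(k_j-k_j^*)^2}{k_j+t_j}=o(\rho). \]
Since $\sum_j(k_j+t_j)=O(\rho)$, the Cauchy--Schwarz inequality gives $\sum_j|k_j-k_j^*|=o(\rho)$. The entries in $W_j$ give points in $(r_{j-1}/\rho,r_j/\rho]$. The lengths $t_j/\rho$ of these intervals tend uniformly to zero, and
\[ \frac{k_j^*}{k}=\frac{t_j}{\rho}\cdot\frac{\rho}{k}\Bigl(\frac{r_j/\rho}{a/\rho}-1\Bigr)_+. \]
These are the terms of a Riemann sum for the stated density.
\end{proof}

Finally, elementary arguments give the order of magnitude for every tuple. The lower bound uses the Grassmannians of \cite{Ia72} and \cite[Proposition 3.7]{RS}.

\begin{thm}\label{thm:order}
Let $d_i=n_i-n_{i-1}$, with $n_0=0$, and let $H=\sum_i\min\{n_i,d_i\sqrt{n_i}\}$. Then $H/30\le\dim S^{[\bn]}\le2H$.
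\end{thm}

\begin{proof}
Fix $\xi_{i-1}$. The choices of $\xi_i$ form a subset of $S^{[n_i]}$, so they have dimension at most $2n_i$. We can also build $\xi_i$ by increasing the length one unit at a time. If an ideal $I$ of colength $m$ needs $\mu$ generators at a point $p$, then $I\subseteq\mm_p^{\mu-1}$ by the Hilbert--Burch theorem, and so $\mu-1\le\sqrt{2m}$. The subideals of $I$ of colength $m+1$ form the union of the spaces $\PP(I/\mm_pI)$, which has dimension at most $\max\{2,\sqrt{2m}\}$. Hence the choices of $\xi_i$ have dimension at most $2d_i\sqrt{n_i}$. This proves the upper bound.

For the lower bound, select entries $m_1<m_2<\cdots$ of $\bn$ as follows. Let $m_1=n_1$, and let $m_{l+1}$ be the first entry with $\sqrt{m_{l+1}}\ge\sqrt{m_l}+1$, if there is one. If $N$ is the last of a run of unselected entries following $m_l$, then $N-m_l\le2\sqrt N$. So that run contributes at most $2N$ to $H$. It follows that
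\[ H\le3\sum_lm_l+2n_k. \]

The integers $s_l=\lfloor\sqrt{m_l}\rfloor$ are strictly increasing. The ideals of colength $e_l=\lfloor s_l^2/2\rfloor$ between $\mm^{s_l}$ and $\mm^{s_l-1}$ form a Grassmannian of dimension $\lfloor s_l^2/4\rfloor$. Any choice of one such ideal for each $l$ is a chain. We have $e_1\le m_1$ and
\[ e_{l+1}-e_l\le\frac{m_{l+1}-(\sqrt{m_l}-1)^2+1}{2}=\frac{m_{l+1}-m_l}{2}+\sqrt{m_l}\le m_{l+1}-m_l. \]
So adding a fixed increasing sequence of sets of reduced points turns these chains into nestings of lengths $m_l$. Thus $\dim S^{[\bn]}\ge\sum_l\lfloor s_l^2/4\rfloor$.

If $s_l\ge2$, then $m_l\le s_l^2+2s_l\le9\lfloor s_l^2/4\rfloor$. At most one $s_l$ equals $1$. Therefore $H\le27\dim S^{[\bn]}+5n_k$, and the result follows from $\dim S^{[\bn]}\ge2n_k$.
\end{proof}

\begin{rem}\label{rem:open}
One cannot always take $\bn'=\bn$ in Theorem \ref{thm:profile}. Suppose that $\bn$ consists of $\lfloor t_j\rfloor$ consecutive integers from each of $W_1,\dots,W_b$. Then $\Lambda(\bn)$ has order $n^{3/2}$, while Theorem \ref{thm:order} gives $\dim S^{[\bn]}=O(n^{4/3})$. So an exact formula must see the individual gaps. A natural candidate, for nestings supported at a fixed point, is the maximum of $E(h_\bullet)$ over the monomial chains of colengths $n_1,\dots,n_k$. Lemma \ref{lem:expected} shows that this is a lower bound. We do not know whether it is always the dimension.
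\end{rem}

\end{document}
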